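# The exceptional set in the higher-dimensional Steinhaus problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1,\alpha_1,\dots,\alpha_d$ be linearly independent over $\mathbb Q$, with $d\ge2$. We determine exactly when the number of distinct gaps between the points $m\cdot\alpha \bmod 1$, with $m$ in a box, is bounded over all boxes. This gives, for boxes, the characterisation of the exceptional set sought by Haynes and Marklof. We show that the exceptional set has packing dimension zero. For balls and ellipsoids we prove the exact converses of the Boshernitzan–Dyson theorem and of the Haynes–Marklof theorem on Littlewood's conjecture.

## 1. Introduction

For $\alpha\in\mathbb R^d$ and a bounded set $D\subset\mathbb R^d$, let $G(\alpha,D)$ be the number of distinct lengths of the arcs into which $\{m\cdot\alpha \bmod 1: m\in\mathbb Z^d\cap D\}$ cuts $\mathbb R/\mathbb Z$. For $N\in\mathbb N^d$ put
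$$B_N=\prod_i[0,N_i-1],\qquad G^*(\alpha)=\sup_N G(\alpha,B_N).$$
For $d=1$ the three gap theorem gives $G^*\le3$. From now on $d\ge2$. We call $\alpha$ *independent* if $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb Q$. We write $\|\cdot\|$ for the distance to $\mathbb Z$ and $|\cdot|$ for the Euclidean norm.

### Previous results

Erdős asked whether the number of gaps is unbounded for every independent pair (see [GS]).

For dilates of a fixed convex body $D$ the answer is no. Boshernitzan and Dyson showed that $\sup_R G(\alpha,RD)<\infty$ if $\alpha$ is badly approximable, that is, if $\inf_{m\neq0}|m|^d\|m\cdot\alpha\|>0$ (see [B+]). Berthé and Kim [BK] showed that the converse fails for squares. They also constructed pairs with unboundedly many gaps.

Haynes and Marklof [HM] proved that the number of gaps is unbounded for almost every $\alpha$. They also proved [HM, Theorem 3] that if it is unbounded over the diagonal dilates of a convex body containing some $[0,\epsilon)^d$, then $\alpha$ satisfies Littlewood's condition
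$$\liminf_{n\to\infty} n\|n\alpha_1\|\cdots\|n\alpha_d\|=0. \tag{L}$$
They wrote that they "expect that there is a more concise characterisation of the set of exceptions". Haynes [A, §2.4] had asked, in the language of patch frequencies, whether (L) conversely forces unboundedness over rectangles for independent pairs. Recently he proved [H] that $G^*(\alpha)=\infty$ when $1,\alpha_1,\alpha_2$ is a basis of a real cubic field.

### New results

Put $\Pi(m)=\prod_i\max(1,|m_i|)$ and
$$\kappa(\alpha)=\inf\{\Pi(m)\|m\cdot\alpha\| : m\in\mathbb Z^d \text{ has at least two nonzero coordinates}\}\in[0,\tfrac12].$$

**Theorem 1.** There are constants $c_d,C_d>0$ such that every independent $\alpha\in\mathbb R^d$ satisfies
$$c_d\log\frac1{\kappa(\alpha)}\le G^*(\alpha)\le\kappa(\alpha)^{-C_d}.$$
In particular, $G^*(\alpha)<\infty$ if and only if $\kappa(\alpha)>0$.

Dependent pairs have $G^*<\infty$ by [HM, Theorem 4], so for $d=2$ this classifies all pairs.

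**Theorem 2.** The set of independent $\alpha\in\mathbb R^d$ with $G^*(\alpha)<\infty$ has packing dimension zero, and hence Hausdorff dimension zero. It is empty if the Cassels–Swinnerton-Dyer conjecture holds, that is, if every bounded orbit of the diagonal group in $\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$ is compact.

**Corollary 3.** Let $\alpha$ be independent.

(a) If each number $\alpha_i$ is badly approximable, then $G^*(\alpha)=\infty$ if and only if (L) holds.

(b) If $1,\alpha_1,\dots,\alpha_d$ is a basis of a real number field, of any degree $d+1\geq3$, then $G^*(\alpha)=\infty$.

Littlewood's conjecture is elementary for the pairs not covered by (a). It is therefore equivalent to the assertion that $G^*=\infty$ for all independent pairs of badly approximable numbers.

Let $U$ be the closed unit ball, and let $U_L=\mathrm{diag}(L_1,\dots,L_d)U$.

**Theorem 4.** Let $\alpha$ be independent.

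(a) $\sup_{R\ge1}G(\alpha,RU)<\infty$ if and only if $\alpha$ is badly approximable.

(b) $\sup_{L_1,\dots,L_d\ge1}G(\alpha,U_L)=\infty$ if and only if (L) holds.

For boxes we do not prove that (L) alone implies $G^*=\infty$. By Theorem 1, this is now the purely Diophantine question of whether (L) implies $\kappa=0$. Theorem 2 and Corollary 3(a) restrict the possible counterexamples.

### Method

The key idea comes from the two examples in [BK]. A very small step splits the points into arithmetic progressions, or *chains*, and one studies the jumps between chains. In the first example the step is parallel to an axis and there are seven gaps. In the second it is oblique, and the jumps form a long progression of distinct gaps. Such "ladders" also appear in [HM, Proposition 5] and [H, §5].

We show that this distinction between axial and oblique steps governs every $\alpha$. The main difficulty is that chains may interlace. We handle it by replacing chains with cosets of a sublattice of higher rank.

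Unless stated otherwise, implied constants depend only on $d$.

## 2. Gap vectors

Fix an independent $\alpha$. As in [HM], consider the unimodular lattice
$$\Lambda=\Lambda_\alpha=\{(m,\,m\cdot\alpha+p):m\in\mathbb Z^d,\ p\in\mathbb Z\}.$$
Write $w=(x(w),y(w))$ and call $y(w)$ the *height* of $w$. By independence, $y$ is injective on $\Lambda$.

For a bounded set $B$ and $t\in B$, let $\sigma_B(t)$ be the vector $w\in\Lambda$ of least positive height with $t+x(w)\in B$. We call it a *gap vector*. Then $G(\alpha,B)=\#\sigma_B(B\cap\mathbb Z^d)$.

Let $B$ be any closed box with sides parallel to the axes. As $t$ ranges over $B$, the sets $\{m\in\mathbb Z^d:t+m\in B\}$ are integer boxes of at most $2^d$ shapes. Hence
$$\#\sigma_B(B)\le2^dG^*(\alpha). \tag{1}$$

The definition of $\sigma_B$ gives the following *chain principle*: if $w=\sigma_B(t)$, $v\in\Lambda$ and $0<y(v)<y(w)$, then
$$t+x(v)\notin B\quad\text{and}\quad t+x(w-v)\notin B. \tag{2}$$

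## 3. The upper bound

Put $\theta_n(c)=(n+2)c^{-n}$.

**Lemma 5.** Let $\beta\in\mathbb R^n$, $N\in\mathbb N^n$, $0<c\le1$ and $\theta\ge\theta_n(c)$. Put $P=\prod N_i$, $M_i=\max(1,N_i/\theta)$ and $M=\prod M_i$. Suppose that $\|m\cdot\beta\|\ge c/M$ for every nonzero $m\in\mathbb Z^n$ with all $|m_i|<M_i$. Then:

(i) every closed interval of length $\theta^{n+1}/P$ contains a number $k\cdot\beta+p$ with $k\in B_N\cap\mathbb Z^n$ and $p\in\mathbb Z$;

(ii) for $Y\ge1$, at most $(3\theta/c)^n(3Y/c)$ integer pairs $(m,p)$ satisfy $|m\cdot\beta+p|\le Y/P$ and $|m_i|<N_i$ for all $i$.

*Proof.* The vectors $(m_1/M_1,\dots,m_n/M_n,M(m\cdot\beta+p))$ form a unimodular lattice, which is $c$-separated in the sup norm. The pairs in (ii) give points of $[-\theta,\theta]^n\times[-Y,Y]$, so (ii) follows by packing.

Let $I=\{i:N_i>\theta\}$. The sublattice on which $m_i=0$ for $i\notin I$ is unimodular in $\mathbb R^I\times\mathbb R$. By Minkowski's second theorem its successive minima are at most $c^{-n}$. It therefore meets every closed cube of side $(n+1)c^{-n}<\theta$. Take cubes lying over $[0,\theta)^I$ and use $M\ge P/\theta^n$ to get (i). ∎

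**Proposition 6.** Suppose $\kappa=\kappa(\alpha)>0$. Let $N\in\mathbb N^d$, $P=\prod N_i$ and $\theta=\theta_d(\kappa)$. Then $G(\alpha,B_N)\le\kappa^{-O(1)}$. Moreover, at least one of the following holds:

(A) every gap has length at most $\theta^{d+1}/P$;

(B) $\|q\alpha_i\|<\theta^d/P$ for some $i$ and some $1\le q<N_i$.

*Proof.* If the hypothesis of Lemma 5 holds for $\alpha$ with $c=\kappa$, then (i) gives (A), and (ii) bounds the number of gaps.

Otherwise some $m\ne0$ with all $|m_i|<M_i$ has $\|m\cdot\alpha\|<\kappa/M$. Since $\Pi(m)\le M$, this $m$ has only one nonzero coordinate, say the last. Dividing by a common factor, we obtain a primitive vector $v=(qe_d,\,q\alpha_d+p)\in\Lambda$ with
$$1\le q<N_d,\qquad |y(v)|<\kappa\theta^d/P. \tag{3}$$
This gives (B). It remains to count the gap vectors in this case.

*Step 1: each class modulo $\mathbb Zv$ contains at most three gap vectors.* This is the mechanism of [BK, §3]; compare also [Li]. Assume $y(v)>0$, the other case being symmetric.

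A class contains exactly one vector with height in $(0,y(v)]$. If $w=\sigma_{B_N}(t)$, with $t$ integral, has larger height, then (2) gives $t_d+q\ge N_d$ and $t_d+x_d(w)<q$. Hence $-N_d<x_d(w)<2q-N_d$. This leaves at most two further vectors in the class.

*Step 2: few classes occur.* Primes on $\alpha,m,N$ denote deletion of the last coordinate, and $P'=P/N_d$. Put
$$h(w)=q\,y(w)-x_d(w)\,y(v).$$
For $w=(m,m\cdot\alpha+r)$ we have $h(w)=m'\cdot q\alpha'+qr-pm_d$. Since $\gcd(p,q)=1$, the map $w\mapsto(m',h(w))$ identifies $\Lambda/\mathbb Zv$ with $\Lambda_{q\alpha'}$.

We check the hypothesis of Lemma 5 for $q\alpha'$ and $N'$, with $c=\kappa/2$ and $\theta'=\max(\theta_{d-1}(\kappa/2),2\theta^d)$. Let $M_i'$ and $M'$ be the corresponding numbers, and let $m'\ne0$ satisfy $|m_i'|<M_i'$ for all $i$. Some $M'_i$ then exceeds $1$, so $M'\le P'/\theta'$.

Choose $w$ over $m'$ with $|h(w)|=\|m'\cdot q\alpha'\|$ and $1\le x_d(w)\le q$. Then $x(w)$ has at least two nonzero coordinates, so by (3),
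$$\kappa\le M'q|y(w)|\le M'\big(|h(w)|+q|y(v)|\big)\le M'\|m'\cdot q\alpha'\|+\kappa/2 .$$
Thus Lemma 5 applies.

Every class has a representative with $0\le x_d<q$. By (i), every interval of length $\theta'^d/P'$ therefore contains some $h(w)$ with $x(w)\in B_N$. By (3), $|qy(w)-h(w)|\le\theta^d/P'$ whenever $|x_d(w)|<N_d$. So every gap vector satisfies
$$qy(w)\le(\theta'^d+2\theta^d)/P',\qquad |h(w)|\le(\theta'^d+3\theta^d)/P'.$$
By (ii), only $\kappa^{-O(1)}$ classes contain gap vectors. ∎

This proves the upper bound in Theorem 1.

We record a standard transference argument for later use. Suppose $\|n\alpha_i\|\le\delta_i$, and put $N_i=\lceil1/(4d\delta_i)\rceil$. Then $\|n\,k\cdot\alpha\|\le1/4$ for all integer $k\in B_N$. Hence
$$B_N\text{ has a gap of length at least }1/(2n). \tag{4}$$
If $\inf_{m\ne0}\Pi(m)\|m\cdot\alpha\|>0$, then Lemma 5 bounds all gaps of every $B_N$ by $O_\alpha(1/P)$. Taking $\delta_i=\|n\alpha_i\|$ in (4) then shows that (L) fails. Therefore
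$$\text{(L)}\ \Longrightarrow\ \inf_{m\ne0}\Pi(m)\|m\cdot\alpha\|=0. \tag{5}$$

## 4. From chains to sublattices

For $L\in[1,\infty)^d$ put $|z|_L=\max_i|z_i|/L_i$. For a sublattice $\Gamma\subset\Lambda$, let $\Gamma_{\mathbb R}$ be its real span. Call $\Gamma$ *primitive* if $\Gamma=\Lambda\cap\Gamma_{\mathbb R}$.

**Lemma 7.** Let $T\ge d$ and $L^0\in[1,\infty)^d$. Let $v\in\Lambda$ be primitive, with
$$|x(v)|_{L^0}\le1,\qquad |y(v)|\prod_iL_i^0<\big(d(2T)^d\big)^{-d}.$$
Then there are $L\ge L^0$ and a primitive sublattice $\Gamma\ni v$, of rank $r\le d$, such that:

(a) $x$ is injective on $\Gamma_{\mathbb R}$, and $\Gamma_{\mathbb R}$ is spanned by vectors $\gamma\in\Gamma$ with $|x(\gamma)|_L\le1$;

(b) if $w\in\Lambda$ and $w-(z,0)\in\Gamma_{\mathbb R}$ for some $z$ with $|z|_L\le T$, then $w\in\Gamma$;

(c) if $r=1$, then $L=L^0$.

In addition, we may require whichever one of the following we choose:

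(d) $L$ is a scalar multiple of $L^0$;

(d′) if $r\ge2$, some form $\varphi(z)=\sum c_iz_i/L_i$ with all $1/(2d)\le|c_i|\le d$ vanishes on $H=\{z:(z,0)\in\Gamma_{\mathbb R}\}$.

*Proof.* Write a basis of a primitive sublattice $\Gamma$ of rank $r$ as the rows of a matrix. For $J\subset\{1,\dots,d\}$ with $|J|=r-1$, let $\eta_J$ be the minor formed by the columns in $J$ and the height column. The $\eta_J$ are Plücker coordinates of the $(r-1)$-dimensional space $H$. Define
$$\nu(\Gamma,L)=\max_J|\eta_J|\prod_{i\notin J}L_i .$$
If $x$ is not injective on $\Gamma_{\mathbb R}$, then $(0,1)$ can be taken as a basis vector of $\Gamma$. The $\eta_J$ are then integers, not all zero, so $\nu\ge1$. Thus $\nu<1$ implies that $x$ is injective and $r\le d$.

Start with $(\mathbb Zv,L^0)$, for which $\nu=|y(v)|\prod L^0_i$. If (b) fails for $(\Gamma,L)$, with witnesses $w$ and $z$, pass to
$$\Gamma'=\Lambda\cap(\Gamma_{\mathbb R}+\mathbb Rw),\qquad L'=2TL.$$
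Subtracting an element of $\Gamma$ from $w$, we can arrange $|x(w)|_L\le T+d\le2T$. So the spanning property in (a) persists.

The group $\Gamma+\mathbb Zw$ has finite index in $\Gamma'$, and its minors do not change when the row $w$ is replaced by $(z,0)$. Expansion along that row gives $|\eta'_J|\le\sum_{i\in J}|z_i||\eta_{J\setminus\{i\}}|$. Hence
$$\nu(\Gamma',L')\le d\,\nu(\Gamma,L')\le d(2T)^d\,\nu(\Gamma,L).$$
So $\nu<1$ throughout the first $d$ steps. The rank cannot reach $d+1$, and the process stops at a pair satisfying (a)–(d).

To get (d′) instead, we insert an extra operation at each stage with $r\ge2$, before testing (b).

No $e_i$ lies in $H$. Otherwise the group $x(\Gamma)\subset\mathbb Z^d$ would contain some $ke_i$ with $k\ne0$, and by injectivity $\Gamma$ would contain the vector $(ke_i,0)$ of height zero. Hence for each $i$ there is $J\not\ni i$ with $\eta_J\neq0$. We may therefore increase $L_1,\dots,L_d$ in turn, each to the largest value that does not increase $\nu$. This preserves (a).

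Afterwards, for each $i$, the maximum defining $\nu$ is attained at some $J\not\ni i$. In the coordinates $z_j/L_j$, this $J$ indexes a largest Plücker coordinate of $H$. By Cramer's rule, a form
$$\varphi_i(z)=z_i/L_i-\sum_{j\in J}a_{ij}z_j/L_j,\qquad|a_{ij}|\le1,$$
vanishes on $H$.

Take $\varphi=\sum\tau_i\varphi_i$ with $\tau$ uniformly distributed in $[-1,1]^d$. Its coefficients satisfy $|c_i|\le d$, and each event $|c_i|<1/(2d)$ has probability at most $1/(2d)$. So some $\tau$ gives (d′). ∎

In applying Lemma 7 we take $T$ large and **rescale the coordinates so that $L=(1,\dots,1)$**. We may also change signs of the $x$-coordinates and multiply all heights by a positive constant.

### Rank at least two

Suppose $r\ge2$, and put $V=x(\Gamma_{\mathbb R})$. Scale heights so that $y=\langle u,x\rangle$ on $\Gamma_{\mathbb R}$, where $u\in V$ is a unit vector. Then $H=V\cap u^\perp$. By (a), every point of $V$ is within $d^2$ of $x(\Gamma)$.

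For $\rho\ge2d$, let $v_\rho$ be the vector of least positive height among those $\gamma\in\Gamma$ with $|x(\gamma)|\le\rho$.

**Lemma 8.** (i) Let $B$ be convex, of sup-norm diameter at most $T$, and let $t\in B$. If some $\gamma\in\Gamma$ has $y(\gamma)>0$ and $t+x(\gamma)\in B$, then $\sigma_B(t)\in\Gamma$.

(ii) $y(v_\rho)\le2d\,|x(v_\rho)|/\rho$.

*Proof.* (i) Let $w=\sigma_B(t)$ and $s=y(w)/y(\gamma)\in(0,1]$. Then $w-s\gamma=(z,0)$, where $z$ is the difference of the points $t+x(w)$ and $t+sx(\gamma)$ of $B$. Apply (b).

(ii) By (a), there is $\gamma\in\Gamma$ not parallel to $v_\rho$ with $0<y(\gamma)\le|x(\gamma)|\le d$. Put $k=\lfloor y(\gamma)/y(v_\rho)\rfloor$. The nonzero vector $\gamma-kv_\rho$ has height in $(0,y(v_\rho))$. Hence
$$\rho<|x(\gamma-kv_\rho)|\le d+d\,|x(v_\rho)|/y(v_\rho),$$
which gives (ii). ∎

### Rank one

Suppose $\Gamma=\mathbb Zv$ with $y(v)>0$. Scale heights so that $e=x(v)/y(v)$ has $|e|_\infty\le1$. Let $\lambda$ be a linear form on $\mathbb R^d$ with $\lambda(e)=1$. Let $[\,\cdot\,]$ be a seminorm with kernel $\mathbb Re$ such that $|z-\lambda(z)e|_\infty\le[z]$. Put
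$$h(w)=y(w)-\lambda(x(w)),\qquad n=2\cdot5^{d-1},\qquad\delta=T/(8n).$$

**Lemma 9.** There are $w\in\Lambda$ and $R$ with $[x(w)]\le R\le T/8-\delta$ and the following property. Let $B$ be bounded and $t\in B$. Suppose that:

- every $z\in B-t$ satisfies $[z]\le R+\delta$ and $|\lambda(z)|\le T/8$;
- no positive integer multiple of $x(v)$ lies in $B-t$;
- some $w'\in w+\mathbb Zv$ has $x(w')\in B-t$.

Then $\sigma_B(t)$ is the lowest such $w'$.

*Proof.* We have $w'-y(w')(e,1)=(z,0)$ with $z=x(w')-\lambda(x(w'))e-h(w')e$. So (b) gives
$$w'\in\Lambda\setminus\mathbb Zv,\quad[x(w')]\le T/2\quad\Longrightarrow\quad|h(w')|>T/2. \tag{6}$$

For $0\le j\le n$, let $w_j$ have the least positive value of $h$ among lattice vectors with $[x]\le j\delta$. It exists because $\max([x],|h|)$ is a norm on $\mathbb R^{d+1}/\mathbb Rv$ and $\Lambda$ contains a vertical vector.

We claim that $h(w_j)=h(w_{j+1})$ for some $j<n$. This is the usual packing argument for best approximations. If the claim fails, then for $n/2\le j<k\le n$ we have $0<h(w_j-w_k)<h(w_j)$, so $[x(w_j-w_k)]>n\delta/2$. A ball of radius $n\delta$ in the $(d-1)$-dimensional normed space $\mathbb R^d/\mathbb Re$ contains at most $5^{d-1}=n/2$ points so separated. We have found $n/2+1$, a contradiction.

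For such a $j$, take $w=w_j$ and $R=j\delta$. Let $w'\notin\mathbb Zv$ have $x(w')\in B-t$. Then $|y(w')-h(w')|\le T/8$, so $y(w')$ and $h(w')$ have the same sign by (6). If they are positive and $w'\notin w+\mathbb Zv$, then minimality and (6) give $h(w')>h(w)+T/2$. So $w'$ is higher than every admissible element of $w+\mathbb Zv$. ∎

## 5. The lower bound for boxes

Let $m$ have at least two nonzero coordinates, and put $\varepsilon=\Pi(m)\|m\cdot\alpha\|$. We show that $G^*(\alpha)\gg\log(1/\varepsilon)$. We may assume that $\varepsilon$ is small.

Taking $N_i=1$ where $m_i=0$, we may delete those coordinates and assume that all $m_i\neq0$. Let $v\in\Lambda$ lie over $m$, with $|y(v)|=\|m\cdot\alpha\|$. We may take $v$ primitive, since this only decreases $\varepsilon$, and we may take $y(v)>0$.

Apply Lemma 7 with (d′), $L^0_i=|m_i|$ and $T\asymp\varepsilon^{-1/d^2}$. By (1), it suffices to find a real box $B$ with $\#\sigma_B(B)\gg\log T$.

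**Case $r=1$.** By (c), we may normalise so that $x(v)=e=(1,\dots,1)$ and $y(v)=1$. Apply Lemma 9 with $\lambda(z)=z_1$ and $[z]=\max z_i-\min z_i$. Put
$$a=x(w)-\big(\max_ix_i(w)\big)e\in[-R,0]^d,\qquad B=\prod_i[a_i-\delta/2,\,0].$$
For integers $0\le s\le\delta/2-1$, let $t_s=-se_2\in B$. The set $B-t_s$ lies in $[-R-\delta/2,\delta/2]^d$, and its first coordinate is nonpositive. So the first two conditions of Lemma 9 hold.

The elements of $w+\mathbb Zv$ have $x=a-\tau e$, where $\tau$ runs over a coset of $\mathbb Z$, and their heights decrease as $\tau$ increases. The point $a-\tau e$ lies in $B-t_s$ if $0\le\tau\le\delta/2-s$, and does not if $\tau>\delta/2-s$. Hence $\sigma_B(t_s)$ corresponds to the largest $\tau\le\delta/2-s$ in the coset. Thus
$$\sigma_B(t_s)=\sigma_B(t_0)+sv,$$
and $B$ has at least $\lfloor\delta/2\rfloor\gg T$ gap vectors.

**Case $r\ge2$.** Change signs so that $\varphi$ has positive coefficients, and let $B=[0,T]^d$. We show that for every $\rho\in[7d^3,T/6]$ there is a gap vector $w$ with
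$$\rho<|x(w)|\ll\rho. \tag{7}$$
Letting $\rho$ run through a geometric progression then gives $\gg\log T$ gap vectors.

Choose $i$ with $|x_i(v_\rho)|\ge|x(v_\rho)|/d$. We may assume $x_i(v_\rho)<0$, because changing the signs of all $x$-coordinates preserves $H$ and replaces $B$ by a translate.

Pick $\gamma_0\in\Gamma$ with $x(\gamma_0)$ within $d^2$ of $6d^2u$. Then $5d^2\le y(\gamma_0)\le|x(\gamma_0)|\le7d^2$. Let $k\ge0$ be the least integer for which $\gamma=\gamma_0-kv_\rho$ has $x_i(\gamma)\ge0$. Then $k|x(v_\rho)|\le7d^3+\rho\le2\rho$, and Lemma 8(ii) gives $ky(v_\rho)\le4d$. Therefore
$$0<y(\gamma)\le7d^2,\qquad|x(\gamma)|\le3\rho.$$

Let $t_i=0$ and $t_j=3\rho$ for $j\ne i$. Then $t+x(\gamma)\in B$. By Lemma 8(i), $w=\sigma_B(t)$ lies in $\Gamma$, and $y(w)\le7d^2$.

Since $x(w)-y(w)u\in H$, we have $\varphi(x(w))=O(1)$, and so $\varphi(t+x(w))\ll\rho$. The coordinates of $t+x(w)$ are nonnegative, and the coefficients of $\varphi$ are at least $1/(2d)$. Hence $|x(w)|\ll\rho$.

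Suppose that $|x(w)|\le\rho$. Since $t+x(v_\rho)\notin B$, we have $w\ne v_\rho$, and so $y(v_\rho)<y(w)$. But $x_i(w-v_\rho)>0$ and $|x(w-v_\rho)|\le2\rho$, so $t+x(w-v_\rho)\in B$. This contradicts (2). So (7) holds, and Theorem 1 is proved. ∎

**Proof of Corollary 3.** (a) The vectors $m$ with exactly one nonzero coordinate contribute a positive infimum in (5). So (L) implies $\kappa=0$, and hence $G^*=\infty$. The converse is [HM, Theorem 3].

(b) Peck's theorem [P] states that for such a basis there are infinitely many $n$ with
$$\|n\alpha_i\|\ll_\alpha n^{-1/d}(\log n)^{-1/(d-1)}\quad(i<d),\qquad\|n\alpha_d\|\ll_\alpha n^{-1/d}.$$
Use these bounds as the $\delta_i$ in (4), so that $P\gg_\alpha n\log n$.

Suppose $\kappa>0$. For large $n$, (4) rules out alternative (A) of Proposition 6. Alternative (B) gives $q\ll_\alpha n^{1/2}\log n$ with $\|q\alpha_i\|\ll_\alpha1/n$. This contradicts the bound $\|q\alpha_i\|\gg_\alpha q^{-3/2}$ from Roth's theorem. So $\kappa=0$. ∎

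## 6. Balls and ellipsoids

The "if" part of Theorem 4(a) is the Boshernitzan–Dyson theorem. The "only if" part of (b) is [HM, Theorem 3]. The two converses follow from the next proposition. For (a), take all $L_i^0=|m|_\infty$. For (b), take $L^0_i=\max(1,|m_i|)$ and use (5).

**Proposition 10.** Let $m\in\mathbb Z^d\setminus\{0\}$ and $L^0\in[1,\infty)^d$, with $|m|_{L^0}\le1$. If $\varepsilon=\|m\cdot\alpha\|\prod L_i^0$ is sufficiently small, then $G(\alpha,U_{sL^0})\gg\log(1/\varepsilon)$ for some $s\ge1$.

*Proof.* Apply Lemma 7 with (d) and $T\asymp\varepsilon^{-1/d^2}$ to the corresponding primitive vector. After rescaling, the ellipsoids become balls centred at $0$. Base points must now lie in $Z=x(\Lambda)$. Every point of $\mathbb R^d$ is within $O(1)$ of $Z$.

**Case $r=1$.** Normalise so that $y(v)=|x(v)|=O(1)$. Then $e$ is a unit vector. Apply Lemma 9 with $\lambda=\langle\cdot,e\rangle$ and $[z]=\operatorname{dist}(z,\mathbb Re)$. Let $B$ be the ball of radius $b=(R+\delta)/2\asymp T$. The first condition of Lemma 9 holds for all $t\in B$.

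Write the component of $x(w)$ orthogonal to $e$ as $2af$, where $f\perp e$ is a unit vector and $0\le a\le R/2$. A line at distance $p$ from $0$ cuts $B$ in a chord of half-length $F(p)=\sqrt{b^2-p^2}$. For $|p|\le b-\delta/8$ we have $F\gg T$ and $F'=O(1)$.

For $s\in[0,\delta/4]$, choose a point of $Z$ within $O(1)$ of $(s-a)f$. Add multiples of $x(v)$ to it until reaching the last point $t_s$ in $B$. The lines in direction $e$ through $t_s$ and $t_s+x(w)$ are at distances $|s-a|+O(1)$ and $s+a+O(1)$ from $0$. Both distances are at most $b-\delta/8$. So Lemma 9 applies and gives
$$y(\sigma_B(t_s))=h(w)-\Psi(s)+O(1),\qquad\Psi(s)=F(s-a)+F(s+a).$$
The function $\Psi$ is even and $\Psi''\le-2/b$. Hence $\Psi(0)-\Psi(\delta/4)\ge\delta^2/(16b)\gg T$. The gap heights are thus $O(1)$-dense in an interval of length $\gg T$, so there are $\gg T$ of them.

**Case $r\ge2$.** Let $B$ be the ball of radius $b=T/2$. It suffices to prove (7), with a base point in $Z$, for all $C\sqrt T\le\rho\le T/C$, where $C=C(d)$ is large.

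Put $e=x(v_\rho)/|x(v_\rho)|$. By Lemma 8(ii), $\langle u,e\rangle=O(1/\rho)$. So the span of $u$ and $e$ contains a unit vector $f\perp e$ with $\langle u,f\rangle=1-O(\rho^{-2})$.

Put $p=\sqrt{b^2-25\rho^2}$, and choose $t_0\in x(\Gamma)$ within $d^2$ of $pf$. The line $t_0+\mathbb Re$ cuts $B$ in a chord of half-length $(25\rho^2+O(T))^{1/2}\in[4\rho,6\rho]$. Let $t$ be the last point of $t_0+\mathbb Zx(v_\rho)$ in $B$. Then
$$3\rho\le\langle t,e\rangle\le6\rho,\qquad b-\langle u,t\rangle=b-p+O(1)\asymp\rho^2/T.$$
In particular, $b-\langle u,t\rangle>2d^2$.

A point of $x(\Gamma)$ within $d^2$ of $(b-d^2)u$ therefore lies in $B$ and has larger $u$-coordinate than $t$. By Lemma 8(i), $w=\sigma_B(t)\in\Gamma$. So $t$ and $t+x(w)$ both lie in the cap $\{z\in B:\langle u,z\rangle\ge\langle u,t\rangle\}$, which has diameter $O(\rho)$.

Suppose that $|x(w)|\le\rho$. As before, $w\neq v_\rho$, so $y(v_\rho)<y(w)$. Also $\langle t+x(w),e\rangle\ge2\rho$, so subtracting $x(v_\rho)$ from $t+x(w)$ decreases its norm. Hence $t+x(w-v_\rho)\in B$, contradicting (2). This proves (7). ∎

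## 7. The size of the exceptional set

We now prove Theorem 2. If $\kappa(\alpha)>0$, the same is true of every pair of coordinates of $\alpha$. Packing dimension zero is preserved by projections, finite products and countable unions. By Theorem 1, it therefore suffices to treat
$$E=\{\alpha\in[0,1)^2\text{ independent}:\kappa(\alpha)\ge c\},\qquad0<c<1.$$

Let $X=\mathrm{SL}_3(\mathbb R)/\mathrm{SL}_3(\mathbb Z)$. Let $A$ be the group of matrices $g(p)=\mathrm{diag}(e^{-p_1},e^{-p_2},e^{p_1+p_2})$, $p\in\mathbb R^2$. Let $n(\zeta)$ be the map $(x,y)\mapsto(x,y+\zeta\cdot x)$. Then $\Lambda_\alpha=n(\alpha)\mathbb Z^3$, and
$$g(p)n(\zeta)g(p)^{-1}=n(e^{2p_1+p_2}\zeta_1,\ e^{p_1+2p_2}\zeta_2). \tag{8}$$
Let $K\subset X$ be the compact set of lattices with no nonzero vector of sup norm less than $c$. Put
$$Y_D=\{z\in X:g(p)z\in K\text{ whenever }|p|_\infty\le D\}.$$

The dimension theorem of Einsiedler, Katok and Lindenstrauss does not apply directly to $E$. The condition $\kappa>0$ does not exclude short axial vectors, which carry the orbit out of every compact set. We first steer around these excursions.

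**Lemma 11.** Given $R,D>0$, there is $C_1=C_1(c,R,D)$ with the following property. For each $\alpha\in E$ there is a path $p^0=0,p^1,p^2,\dots$ with steps in $\{(2R,-R),(-R,2R)\}$ such that all $p_i^j\ge-C_1$, and $g(p^j)\Lambda_\alpha\in Y_D$ for a set of $j$ of density one.

*Proof.* For $i=1,2$ let
$$a_i(s)=\log\min\{q\ge1:\|q\alpha_i\|\le e^{-s}\}.$$
These functions are nondecreasing and tend to infinity. By Dirichlet's theorem, $0\le a_i(s)\le\max(s,0)$. Applying $\kappa\ge c$ to $m=(e^{a_1(s)},e^{a_2(s)})$ gives
$$\Delta(s):=a_1(s)+a_2(s)-s\ge-C_0,\qquad C_0=\log(2/c).$$
We also have
$$s=p_1+p_2\ge0,\quad p_i\le a_i(s)\ \ (i=1,2)\quad\Longrightarrow\quad g(p)\Lambda_\alpha\in K. \tag{9}$$
Indeed, vectors with $m_1m_2\ne0$ have coordinate product at least $c$ in modulus. The remaining nonzero vectors have sup norm at least $1$.

*Claim: for any $W$, the terms $s$ of an increasing arithmetic progression with $\Delta(s)<W$ have density zero.*

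Suppose $s<s'$ and $q=e^{a_i(s)}<q'=e^{a_i(s')}$. Then $\|q'\alpha_i\|<\|q\alpha_i\|\le e^{-s}$, so the two associated fractions are distinct. Hence $1\le q'\|q\alpha_i\|+q\|q'\alpha_i\|\le2q'e^{-s}$, that is, $a_i(s')\ge s-\log2$.

Now suppose $\Delta(s),\Delta(s')<W$ and $s'-s>W+C_0$. Since $\Delta(s')\ge-C_0$, one of the $a_i$ increases between $s$ and $s'$. So
$$W>\Delta(s')\ge s-\log2+\min_ia_i(s)-s'.$$
Thus $s'-s>\min_ia_i(s)-W-\log2$, and this lower bound tends to infinity with $s$. The claim follows.

Put $s_j=jR-2D$, and call $a_i(s_j)-p_i^j$ the *slack* of coordinate $i$ at time $j$. At each step, add $2R$ to a coordinate with the larger slack and subtract $R$ from the other. The slacks sum to $\Delta(s_j)-2D$. So the smaller slack $\mu_j$ satisfies $\mu_0\geq0$ and
$$\mu_{j+1}\ge\min\big(\mu_j+R,\ \tfrac12\Delta(s_j)-D-2R\big).$$
Hence $\mu_j\ge-C_1$, where $C_1=C_0/2+D+2R$. It follows that $p_1^j=jR-p_2^j\ge jR-a_2(s_j)-C_1\ge-C_1$, and likewise for $p_2^j$.

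If $\Delta(s_k)\ge4D+4R$ for the $\lceil(C_1+D)/R\rceil$ indices $k$ preceding $j$, then $\mu_j\ge D$. By the claim, this holds for a set of $j$ of density one. For such $j$ with $jR\ge2D$, (9) applies to every $p$ with $|p-p^j|_\infty\le D$. ∎

We use the following result of [EKL]: *every element of $A$ has zero topological entropy on every compact $A$-invariant subset of $X$.* This is their Corollary 1.4 combined with the variational principle and upper semicontinuity of entropy, as in their §§9–10.

**Lemma 12.** For each $\epsilon>0$ there are an integer $Q\ge4^{1/\epsilon}$ and $D>0$ such that, for every $z\in X$, the set $\{\zeta\in[0,1)^2:n(\zeta)z\in Y_D\}$ meets at most $Q^\epsilon$ grid squares of side $1/Q$.

*Proof.* Let $g=g(1,1)$. By compactness of $K$, there are $r,\eta>0$ such that $\operatorname{dist}(z,n(\xi)z)\ge2\eta$ whenever $z\in K$ and $r\le|\xi|\le e^3r$.

The set $\bigcap_DY_D$ is compact and $A$-invariant. For all large $k$ it is therefore covered by at most $e^{\epsilon k}$ open Bowen balls
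$$\{z:\operatorname{dist}(g^jz,g^jz_0)<\eta\text{ for }0\le j\le k\}.$$
By compactness, these balls cover $Y_D$ for some $D\ge k$.

Suppose $n(\zeta)z$ and $n(\zeta')z$ lie in $Y_D$ and in the same ball, and $|\zeta-\zeta'|\le r$. Then $|\zeta-\zeta'|\le re^{-3k}$. Otherwise $e^{3j}|\zeta-\zeta'|\in[r,e^3r]$ for some $0\le j\le k$, and by (8) the two orbits would be at least $2\eta$ apart at time $j$.

So the set in question is covered by $O_r(e^{\epsilon k})$ sets of diameter at most $re^{-3k}$. Take $Q=\lfloor e^{3k}\rfloor$ with $k$ large. ∎

**Proof of Theorem 2.** Fix $\epsilon>0$. Take $Q$ and $D$ from Lemma 12, and use the paths of Lemma 11 with $R=\frac13\log Q$. Call $j$ *good* for $\alpha$ if $g(p^j)\Lambda_\alpha\in Y_D$.

Suppose the first $j$ steps consist of $j_1$ steps of the first kind and $j_2$ of the second. The expansion factors in (8) at $p^j$ are then $Q^{j_1}$ and $Q^{j_2}$. Let $I_j$ be the grid rectangle of size $Q^{-j_1}\times Q^{-j_2}$ containing $\alpha$. Its sides are $e^{-jR-p_i^j}\le e^{C_1}Q^{-j/3}$.

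If $\alpha^0$ is the lower left corner of $I_j$, then
$$g(p^j)\Lambda_\alpha=n(\zeta)g(p^j)\Lambda_{\alpha^0},$$
where $\zeta\in[0,1)^2$ is the relative position of $\alpha$ in $I_j$. Given $I_j$ and the kind of the next step, there are $Q$ possibilities for $I_{j+1}$. By Lemma 12, at most $Q^\epsilon$ of them occur when $j$ is good.

Let $E_k$ be the set of $\alpha\in E$ such that, for every $j\ge k$, at most $\epsilon j$ of the first $j$ indices are not good. By Lemma 11, $E=\bigcup_kE_k$. There are at most $4^j$ ways to choose the kinds of the first $j$ steps and the set of good indices. So for $j\ge k$, the set $E_k$ is covered by
$$4^jQ^{2\epsilon j}\le Q^{3\epsilon j}$$
rectangles with sides at most $e^{C_1}Q^{-j/3}$. Hence $E_k$ has upper box dimension at most $9\epsilon$, and $E$ has packing dimension at most $9\epsilon$. Since $\epsilon$ is arbitrary, the first assertion follows.

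Finally, assume the Cassels–Swinnerton-Dyer conjecture, and suppose $\alpha\in E$. By Lemma 11, $A\Lambda_\alpha$ meets every $Y_D$. Its closure therefore contains a lattice $z$ whose $A$-orbit is bounded, and hence compact.

The isolation theorem [CS, Theorem 2] says that every lattice sufficiently close to $z$, and not in $Az$, has a vector whose coordinate product lies in $(0,c)$. The lattices in $A\Lambda_\alpha$ contain vertical vectors, so they do not lie in the compact orbit $Az$. But their coordinate products $m_1m_2(m\cdot\alpha+p)$ are either zero or at least $c$ in modulus. This contradiction shows that $E$ is empty. ∎
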